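\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{open}{Open Question}
\newtheorem*{restated}{Theorem 1 (Restated)}

\newcommand{\Maj}{\textnormal{\textsc{Maj}}}
\newcommand{\Xor}{\textnormal{\textsc{Xor}}}
\newcommand{\GapOr}{\textnormal{\textsc{GapOr}}}
\newcommand{\GapMaj}{\textnormal{\textsc{GapMaj}}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\WAPP}{\mathsf{WAPP}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Why Is Amplification Necessary for Majority?\\A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
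Ben-David, G\"o\"os, Kothari, and Watson proved that computing the majority of $n$ instances of $\GapOr$ takes $\Omega(n\log n)$ queries, even in the $\WAPP$ model (approximate conical junta degree), although one query suffices for a single instance. We give a short, self-contained proof. It shows that the acceptance probability of a shallow decision tree is a nearly convex function of the number of $1$-instances, and so cannot look like a step. The only tools are a ratio of binomial coefficients and the AM--GM inequality. The same argument extends the theorem from a small constant error parameter to every constant below $1/2$.
\end{abstract}


\section{Introduction}\label{sec:intro}

A randomized decision tree is a distribution over deterministic decision trees, and its cost is the largest depth that occurs. For a partial boolean function $g$, we write $\BPP_\eps(g)$ for the least cost of computing $g$ with error $\eps$ (by default $1/3$), and $\RP(g)$ for the least cost when $0$-inputs are never accepted and $1$-inputs are accepted with probability at least $1/2$. Logarithms are in base $2$, and $|x|$ is the Hamming weight of $x$.

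The composition of $f\colon\{0,1\}^n\to\{0,1\}$ with $g$ is $(f\circ g^n)(x^1,\ldots,x^n)\coloneqq f(g(x^1),\ldots,g(x^n))$. One can compute it by solving each instance of $g$ with error well below $1/n$, for a total of $O(n\log n\cdot\BPP(g))$ queries. Ben-David, G\"o\"os, Kothari, and Watson \cite{BGKW20} asked when the log factor is unavoidable. Their main result says that it can be unavoidable for the majority function $\Maj$, even in a model stronger than randomized decision trees. Our purpose is to give a simpler proof of that result.


\subsection{Lower bound for majority}

The inner functions of interest are two promise problems on $m$ bits:
\[
\GapOr(x)\coloneqq\begin{cases}0&\text{if }|x|=0\\1&\text{if }|x|=m/2\end{cases}
\qquad\text{and}\qquad
\GapMaj(x)\coloneqq\begin{cases}0&\text{if }|x|=m/3\\1&\text{if }|x|=2m/3.\end{cases}
\]
The stronger model lets a tree rescale its acceptance probability. Namely, $\WAPP_\eps(F)$ is the least cost of a randomized decision tree that, for some $t>0$, accepts each $1$-input of $F$ with probability in $[(1-\eps)t,t]$ and each $0$-input with probability in $[0,\eps t]$. This measure is also called approximate conical junta degree \cite{GLM16}. The variant $\WAPP^\dagger_\eps(F)$ imposes the same requirement under $1$-sided noise: an adversary picks $\nu_1,\ldots,\nu_n\le1/2$, a query to a $0$ is always answered correctly, and each query to a $1$ in position $i$ is independently answered $0$ with probability $\nu_i$.

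\begin{theorem}[$\Maj$ needs the log factor; {\cite[Theorem 3]{BGKW20}}]\label{thm:maj}
Let $g=\GapOr$ with $m\ge\log n$. There is a constant $\eps>0$ such that
\[
\WAPP_\eps(\Maj\circ g^n)~\ge~\Omega(n\cdot\BPP_{1/n}(g))~\ge~\Omega(n\log n\cdot\RP(g)).
\]
Moreover, $\WAPP^\dagger_\eps(\Maj)\ge\Omega(n\log n)$.
\end{theorem}

Thus conical juntas pay a log factor for noise, whereas real polynomials do not \cite{She13}.

Our proof, in Section~\ref{sec:maj}, goes as follows. Fix a leaf of the tree. Its probability, as a function of $y=(g(x^1),\ldots,g(x^n))$, is a product of $n$ one-bit factors. Most instances receive few queries, and for these the factor at $y_i=1$ is at least $\delta=1/\sqrt n$ times the factor at $y_i=0$. Any such factor is a nonnegative combination of the two functions $\delta^{y_i}$ and $y_i$. So it is enough to understand $\delta^{|y|}$ times a conjunction of the $y_i$'s with few negated variables. The average of that function over a Hamming weight has a closed form, from which near convexity can be read off.

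This relates to earlier work as follows.
\begin{itemize}
\item The proof in \cite{BGKW20} is the only one of Theorem~\ref{thm:maj} that we know. It first extracts a single conjunction satisfying two inequalities at once. It then works with that conjunction's $n$ unrelated factors, through a three-way case analysis and a comparison between sampling with and without replacement. We keep its hard distributions (three consecutive Hamming weights) and its elementary estimate for $\GapOr$. Splitting the factors makes the extraction, the case analysis, and the sampling comparison unnecessary.

\item The splitting has ancestors in lower bounds for ordinary noisy decision trees. Feige, Raghavan, Peleg, and Upfal \cite{FRPU94} give heavily queried bits away for free. Dutta and Radhakrishnan \cite{DR08} simulate noisy trees by algorithms that read each bit either exactly or not at all. Closest to us, Gu, Li, and Xu \cite{GLX25,GLX26} reveal randomly chosen $1$s so that all hidden bits have the same likelihood ratio. Our identity \eqref{eq:split} is an algebraic form of that idea, applied to a single leaf. Those papers bound the success probability of an algorithm, which does not give a $\WAPP$ bound, since $t$ may be tiny. Averaging over a Hamming weight goes back to Minsky and Papert \cite{MP69}.

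\item G\"o\"os and Maystre \cite{GM21} determined $\BPP(\Maj\circ g^n)$ up to a constant factor for every $g$. They do so by reducing to a strong form of the case $g=\GapOr$, so their result complements Theorem~\ref{thm:maj} rather than replacing it.
\end{itemize}


\subsection{Lower bound for every error parameter}

The error parameter of $\WAPP$ cannot be efficiently reduced in general \cite{GLM16}, so its value matters. The proof in \cite{BGKW20} has $\eps=1/36$, and ours in Section~\ref{sec:maj} has $\eps=1/8$. A few more lines, in Section~\ref{sec:general}, reach every constant $\eps<1/2$. (At $\eps=1/2$ no queries are needed.)

To state this, let the width of a conjunction $C$ be its number of literals, and let $C(\calD)$ be the probability that $x\sim\calD$ satisfies $C$. For $d,\delta>0$, call $g$ \emph{$(d,\delta)$-hard} if there are distributions $\calG_0$ on $g^{-1}(0)$ and $\calG_1$ on $g^{-1}(1)$ such that
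\begin{equation}\label{eq:hard}
C(\calG_1)~\ge~\delta\cdot C(\calG_0)\qquad\text{for every conjunction $C$ of width at most $d$.}
\end{equation}

\begin{theorem}[Every $\eps<1/2$ needs the log factor]\label{thm:general}
Let $0\le\eps<1/2$ and $c\coloneqq(1-2\eps)^2/100$. Let $f\colon\{0,1\}^n\to\{0,1\}$ be a total symmetric function whose values on weights $k-1$ and $k$ differ, for some $k\in[n/3,2n/3]$. If $g$ is $(d,\delta)$-hard with $\delta\ge1/(cn)$, then
\[
\WAPP_\eps(f\circ g^n)~>~c\,nd.
\]
In particular, $\WAPP_\eps(f\circ g^n)\ge\Omega(n\log n)$ for every constant $\eps<1/2$ when $f$ is $\Maj$, $\Xor$, or the negation of either, and $g$ is $\GapOr$ or $\GapMaj$ with $m\ge\log n$.
\end{theorem}

This includes the variants of Theorem~\ref{thm:maj} for $\Xor$ and for $\GapMaj$ that are noted in \cite{BGKW20}. It also drops the condition $C(\calG_1)\le C(\calG_0)$ (whenever $C(\calG_0)>0$), which the proof there requires of the inner function. We do not revisit that paper's separate post-selection bound for $\Xor$.


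\section{Proof of Theorem~\ref{thm:maj}: \texorpdfstring{$\Maj$}{Maj} needs the log factor}\label{sec:maj}

We begin with the one property of $\GapOr$ that the lower bound uses.

\begin{fact}\label{fact:gapor}
If $m\ge\log n$, then $\GapOr$ is $(d,\delta)$-hard with $d=\frac14\log n$ and $\delta=1/\sqrt n$.
\end{fact}

\begin{proof}
Let $\calG_z$ be uniform on $\GapOr^{-1}(z)$, and let $C$ have width $w\le d\le m/4$. If some literal of $C$ is positive, then $C(\calG_0)=0$. Otherwise, under $\calG_1$ each literal holds with probability at least $(m/2-w)/m\ge1/4$ given the previous ones, so $C(\calG_1)\ge4^{-w}\ge\delta$.
\end{proof}

Given a $(d,\delta)$-hard $g$ and a string $y\in\{0,1\}^n$, put $\calG_y\coloneqq\calG_{y_1}\times\cdots\times\calG_{y_n}$. The \emph{profile} of a randomized decision tree is the function $P$ on $\{0,\ldots,n\}$ where $P(s)$ is the probability of accepting $x\sim\calG_y$ for a uniformly random $y$ of weight $s$.

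\begin{lemma}[Profiles are nearly convex]\label{lem:convex}
Let $g$ be $(d,\delta)$-hard, let $0<s<n$, and let $0\le\theta<1$. The profile of any randomized decision tree of cost at most $\theta(n-s)d$ satisfies
\begin{equation}\label{eq:convex}
P(s-1)+P(s+1)~\ge~\Bigl(2\sqrt{1-\theta}-\frac1{\delta s}\Bigr)\cdot P(s).
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:convex} is preserved by nonnegative linear combinations. We write $P$ as such a combination of explicit functions, and then check \eqref{eq:convex} for each of them.

\medskip\noindent\emph{Splitting.}
Summing over accepting leaves, the probability of accepting $x\sim\calG_y$ is a nonnegative combination of functions $y\mapsto C(\calG_y)=\prod_iC_i(\calG_{y_i})$, where $C(x)=\prod_iC_i(x^i)$ is a conjunction of width at most $\theta(n-s)d$. Fix $C$, and call $i$ \emph{heavy} if $C_i$ has width greater than $d$. At most $\theta(n-s)$ indices are heavy. By checking $y_i=0$ and $y_i=1$, we have
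\begin{equation}\label{eq:split}
C_i(\calG_{y_i})~=~
\begin{cases}
C_i(\calG_0)\cdot(1-y_i)~+~C_i(\calG_1)\cdot y_i&\text{if $i$ is heavy,}\\[3pt]
C_i(\calG_0)\cdot\delta^{y_i}~+~\bigl(C_i(\calG_1)-\delta\,C_i(\calG_0)\bigr)\cdot y_i&\text{otherwise.}
\end{cases}
\end{equation}
All coefficients are nonnegative, by \eqref{eq:hard}. Multiplying out, $C(\calG_y)$ is a nonnegative combination of the functions
\[
\delta^{|y|-|B|}\cdot\prod_{i\in B}y_i\cdot\prod_{i\in H}(1-y_i),
\]
where $B,H\subseteq[n]$ are disjoint and every index in $H$ is heavy. Put $b\coloneqq|B|$ and $h\coloneqq|H|\le\theta(n-s)$. The average of this function over all $y$ of weight $r$ is
\[
u(r)~\coloneqq~\delta^{r-b}\cdot\binom{n-b-h}{r-b}\bigg/\binom nr.
\]
So $P$ is a nonnegative combination of such functions $u$.

\medskip\noindent\emph{Checking.}
If $u(s)=0$, then $u$ trivially satisfies \eqref{eq:convex}. Otherwise $b\le s$, so $\lambda\coloneqq(s+1-b)/(\delta s)$ is positive, and
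\begin{align*}
\frac{u(s-1)}{u(s)}~&=~\frac{s-b}{\delta s}\cdot\frac{n-s+1}{n-s+1-h}~\ge~\lambda-\frac1{\delta s},\\[4pt]
\frac{u(s+1)}{u(s)}~&=~\frac{\delta(s+1)}{s+1-b}\cdot\frac{n-s-h}{n-s}~\ge~\frac{1-\theta}{\lambda}.
\end{align*}
Add these two lines and use $\lambda+(1-\theta)/\lambda\ge2\sqrt{1-\theta}$.
\end{proof}

Let $k$ be the least weight on which $\Maj$ equals $1$. However ties are broken, $n/2\le k\le n/2+1$.

\begin{restated}
For large $n$ and $m\ge\log n$, we have $\WAPP_{1/8}(\Maj\circ\GapOr^n)>\frac18(n-k)\log n$.
\end{restated}

\begin{proof}
Suppose a tree of cost at most $\frac18(n-k)\log n$ meets the definition of $\WAPP_{1/8}$ with threshold $t$. Its profile has $P(k-1)\le\frac18t$, $P(k)\ge\frac78t$, and $P(k+1)\le t$. Apply Lemma~\ref{lem:convex} with $s=k$, $\theta=1/2$, and $d,\delta$ from Fact~\ref{fact:gapor}. Since $\delta k\ge\sqrt n/2$, for large $n$ we have $\sqrt2-1/(\delta k)\ge4/3$. Hence
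\[
\tfrac98t~\ge~P(k-1)+P(k+1)~\ge~\tfrac43P(k)~\ge~\tfrac76t,
\]
a contradiction.
\end{proof}

The remaining assertions of Theorem~\ref{thm:maj} are routine. Reading a random bit of $x$ evaluates $\GapOr(x)$ with $1$-sided noise exactly $1/2$. This gives $\RP(\GapOr)=1$ and $\WAPP^\dagger_\eps(\Maj)\ge\WAPP_\eps(\Maj\circ\GapOr^n)$, and by repetition it gives $\BPP_{1/n}(\GapOr)\le\lceil\log n\rceil$. Conversely, consider a tree of cost at most $\frac14\log n$ that rejects $\calG_0$ with probability at least $1-1/n$. Summing \eqref{eq:hard} over its rejecting leaves shows that it rejects $\calG_1$ with probability at least $(1-1/n)/\sqrt n$, which exceeds $1/n$ for $n\ge3$. Thus $\BPP_{1/n}(\GapOr)=\Theta(\log n)$, and Theorem~\ref{thm:maj} is proved.


\section{Proof of Theorem~\ref{thm:general}: Every \texorpdfstring{$\eps<1/2$}{error below 1/2} needs the log factor}\label{sec:general}

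A nearly convex function that starts to climb must keep climbing for a while, but a profile is bounded by $t$. So we apply Lemma~\ref{lem:convex} at several consecutive weights.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\sigma\coloneqq1-2\eps$ and $\ell\coloneqq\lceil3/\sigma\rceil\le4/\sigma$, so that $12c\ell\le\sigma/2$. The empty conjunction in \eqref{eq:hard} shows $\delta\le1$. Hence $n\ge1/c\ge12\ell$, and $[k-\ell,k+\ell]\subseteq[n/4,3n/4]$.

Suppose a tree of cost at most $cnd$ meets the definition of $\WAPP_\eps(f\circ g^n)$ with threshold $t$. Its profile $P$ takes values in $[0,t]$. Let $\Delta(s)\coloneqq P(s)-P(s-1)$. For $s\in[n/4,3n/4]$, Lemma~\ref{lem:convex} applies with $\theta=4c$, and we have $2\sqrt{1-4c}\ge2-8c$ and $1/(\delta s)\le4c$. Therefore
\[
\Delta(s+1)-\Delta(s)~\ge~-12c\,P(s)~\ge~-12ct.
\]
If $f$ equals $1$ on weight $k$, then $\Delta(k)\ge\sigma t$, and so $\Delta(k+j)\ge\sigma t/2$ for $0\le j<\ell$. If $f$ equals $0$ on weight $k$, then $\Delta(k)\le-\sigma t$, and so $\Delta(k-j)\le-\sigma t/2$ for $0\le j<\ell$. Either way, $P$ changes by at least $\ell\sigma t/2>t$ over $\ell$ steps, which is impossible.

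For the last sentence of the theorem, note that the four outer functions qualify and that $1/\sqrt n\ge1/(cn)$ for large $n$. Fact~\ref{fact:gapor} then handles $\GapOr$. For $\GapMaj$, let $\calG_z$ be uniform on $\GapMaj^{-1}(z)$, and let $C$ have width $w\le\frac16\log n\le m/6$. Under $\calG_1$, each literal of $C$ holds with probability at least $(m/3-w)/m\ge1/6$ given the previous ones. So $C(\calG_1)\ge6^{-w}\ge1/\sqrt n$, and $\GapMaj$ is $(\frac16\log n,1/\sqrt n)$-hard.
\end{proof}


\section{Open questions}

\begin{open}
If $f\colon\{0,1\}^n\to\{0,1\}$ has total influence $\Omega(n)$, must $\WAPP^\dagger_\eps(f)\ge\Omega(n\log n)$ hold for some constant $\eps>0$?
\end{open}

The analogous bound for ordinary decision trees with $2$-sided noise is known \cite{GLX25,GLX26}. The splitting step of Lemma~\ref{lem:convex} does not involve $f$, but our averaging over Hamming weights is useful only when $f$ is symmetric.

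\begin{open}
How does $\WAPP_\eps(\Maj\circ\GapOr^n)$ behave as $\eps$ approaches $1/2$?
\end{open}

Theorem~\ref{thm:general} loses a factor of $(1-2\eps)^2$, and we do not know whether this loss is necessary.


\end{document}
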